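\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Fermi polarons with large-range interactions at finite impurity mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mobile impurity of mass $M$ in a polarized gas of fermions of mass $m$. The interaction is comparable to the Fermi energy, and its range $r_0$ is much larger than the Fermi wavelength. Fumi's theorem gives the energy of this polaron only for $M=\infty$. We obtain the leading recoil correction by proving matching upper and lower bounds for the full many-body Hamiltonian. For potentials with a sharp edge, the correction is a function of the single variable $(k_Fr_0)^2m/M$, which we give explicitly for the square well. At any fixed mass ratio, including $M=m$, it is proportional to $k_Fr_0\sqrt{m/M}$ for the square well and to $\sqrt{k_Fr_0\,m/M}$ for a smooth potential. For sharp edges we also prove that the Hartree-Fock and mass-gap theories overestimate it by an unbounded factor.
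\end{abstract}
\maketitle

An impurity immersed in a spin-polarized Fermi gas, known as the Fermi polaron, is a basic test problem of cold-atom many-body physics \cite{review}. It is well understood for short-range forces. The one-pair ansatz of Chevy \cite{chevy} is accurate near mass balance, and diagrammatic Monte Carlo now reaches $M/m=128$ at unitarity \cite{pdet}. Much less is known when the range of the force exceeds the Fermi wavelength, as it can for Rydberg atoms \cite{sous}. The exact tool available there is Fumi's theorem \cite{fumi}. It assumes $M=\infty$ and expresses the energy through the phase shifts and bound states,
\begin{equation}
E_{\rm Fumi}=-\frac{\hbar^2}{\pi m}\sum_l(2l+1)\int_0^{k_F}dk\,k\,\delta_l(k)+\sum_n\varepsilon_n .
\label{eq:fumi}
\end{equation}
Yegovtsev \cite{source} applied this formula to finite-range potentials, extracted its large-$k_Fr_0$ behavior for the square well, and left the extension to finite $M$ open. A later treatment of dipolar potentials is also static \cite{dipolar}. At finite $M$, one can use the Hartree-Fock \cite{kain} or mass-gap \cite{massgap} approximation in the frame of the impurity, or the Thomas-Fermi functional of My\'sliwy and Jachymski \cite{mj}, which predicts self-trapping. To our knowledge, none of them has been derived with control of the error for $k_Fr_0\gg1$. The rigorous energy estimates of Refs.~\cite{linden,moser} concern point interactions.

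In this Letter we remove the assumption $M=\infty$ for $k_Fr_0\gg1$, without expanding in the strength of the potential. We show that the Fermi sea acts on the impurity as a harmonic bath. This picture goes back to work on quantum friction \cite{cl,guinea,hedegard,rosch}, and the ground-state energy of a particle in such a bath is known \cite{ford}. What is new is the proof that it gives the true recoil energy of the fermionic problem, together with the resulting formulas. We use collective particle-hole operators in the spirit of Refs.~\cite{bnpss,chn}; Hoang and Pickl applied such operators to impurity dynamics \cite{hoang}. For smooth potentials we adapt the localization strategy of Lieb and Thomas \cite{liebthomas}.

We set $\hbar=2m=k_F=1$, so that $E_F=1$, and write $\Lambda=k_Fr_0$ and $\alpha=m/M$. A hat denotes the second quantization of a one-body operator. In a periodic cube of side $L\ge5\Lambda$, at chemical potential $E_F$, the Hamiltonian is
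\begin{equation}
\mathcal H=\alpha p_R^2+\hat h+\hat W_R,\qquad h=p^2+V-1,\qquad W_R(x)=V(x-R)-V(x),
\end{equation}
where $R$ is the position of the impurity. The static ground state $|0\rangle$ fills the range of $\Pi_F=\mathbf 1(h\le0)$, and $K=\hat h-\Tr h\Pi_F\ge0$ is the static excitation energy. We define the recoil energy
\begin{equation}
\Delta E=\inf\operatorname{spec}\mathcal H-\Tr h\Pi_F\ge0 .
\end{equation}
All our estimates are uniform in $L\ge5\Lambda$. They therefore hold in the thermodynamic limit, where the polaron energy is $E=E_{\rm Fumi}+\Delta E$.

\textit{Theory for a sharp edge, $k_Fr_0\gg1$} -- Let $V(x)=w(|x|-\Lambda)$. Here $w$ is a fixed function of bounded variation that vanishes for large positive argument and is constant for large negative argument. This class contains square wells, square barriers and thin shells.

The answer involves only the flat edge, described by $h_1=-\partial_z^2+w(z)-1$. Let $\Pi_1$ be the spectral measure of $h_1$, and define measures on pairs of energies by
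\begin{equation}
\nu_1(I\times J)=\|\Pi_1(I)\,w'\,\Pi_1(J)\|_\HS^2,\qquad
\nu(X)=\frac1{4\pi}\int_0^\infty dt\;\nu_1\big(X-(t,t)\big).
\label{eq:nu}
\end{equation}
HS denotes the Hilbert-Schmidt norm, and $t$ is the kinetic energy parallel to the edge. Let $\tilde\sigma$ be the measure $\nu(dE,dE')/(E-E')$ on the particle-hole quadrant $E'\le0<E$. Let $\sigma(de)$ be its distribution in the pair energy $e=E-E'$. We show below that its total mass $|\sigma|$ is finite. For a finite positive measure $\tau$ on $[0,\infty)$, put
\begin{equation}
\Phi[\tau]=\frac3{2\pi}\int_0^\infty dt\,\ln\Big(1+\int\frac{\tau(de)}{e^2+t^2}\Big).
\end{equation}
Our first result is the following. \emph{If $\Lambda\to\infty$ and $M/m\gg\Lambda^{-2}$, then}
\begin{equation}
\boxed{\;\Delta E=\Phi[s\sigma]+o(1+\sqrt s),\qquad s=\frac{16\pi}{3}(k_Fr_0)^2\frac mM .\;}
\label{eq:main}
\end{equation}
The substitution $t\to\sqrt s\,t$ and dominated convergence show that $\Phi[s\tau]/\sqrt s$ is jointly continuous in $s\in(0,\infty]$ and in $\tau$ under weak convergence. Its value at $s=\infty$ is $\frac32\sqrt{|\tau|}$. For $\sigma\ne0$, the relative error in Eq.~\eqref{eq:main} therefore vanishes throughout the range $\Lambda^{-2}\ll M/m\lesssim\Lambda^2$.

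Consider the square well of Ref.~\cite{source}, with depth $U=uE_F$. Then $w'=u\,\delta(z)$. At energy $y=E+1$, the Green's function of the step at $z=z'=0$ is $(\sqrt{-y}+\sqrt{-u-y})^{-1}$. Hence $\nu_1=f(y)f(y')\,dy\,dy'$, where $f/u$ is the local density of states, and
\begin{equation}
\frac{d\sigma}{de}=\frac1{4\pi e}\int_{-u}^1dy\,f(y)f(y+e)\min(e,1-y),\qquad
f(y)=\frac{\sqrt{(y+u)_+}-\sqrt{y_+}}\pi .
\label{eq:well}
\end{equation}
To find the total mass, write
\[
|\sigma|=\frac1{4\pi}\int_{-u}^1S(\mu)\,d\mu,\qquad S(\mu)=\iint_{y<\mu<y'}\frac{f(y)f(y')}{y'-y}\,dy\,dy' .
\]
The same Green's function gives $\int dy\,f(y)/(y-\mu)=\sqrt{-\mu}-\sqrt{-u-\mu}$ off the real axis. Taking the principal value, $S'(\mu)=\sqrt{-\mu(\mu+u)}/\pi$ on $(-u,0)$, and $S'=0$ for $\mu>0$. Thus $|\sigma|=u^2(2+u)/64\pi$, and in physical units
\begin{equation}
\boxed{\;E-E_{\rm Fumi}=\frac{\sqrt3}4\,U\,k_Fr_0\sqrt{\Big(2+\frac U{E_F}\Big)\frac mM}\;\big(1+o(1)\big),\qquad (k_Fr_0)^{-2}\ll\frac Mm\ll(k_Fr_0)^2 .\;}
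\label{eq:wellresult}
\end{equation}
For $U=E_F$ and equal masses this is $\frac34k_Fr_0E_F$. It is the zero-point energy of the impurity oscillating inside its own cloud. At the other end of the crossover, $s\to0$, the function $\Phi[s\sigma]$ behaves as $\frac34(d\sigma/de)_{e=0}\,s\ln(1/s)$, the familiar logarithm of an Ohmic bath.

The next four sections prove Eq.~\eqref{eq:main}. We write $A=4\pi\Lambda^2$, so that $s=4\alpha A/3$ and the hypothesis reads $s/A^2\to0$. Constants $C$ are independent of $\Lambda$, $L$ and $\alpha$.

\textit{The static problem near the edge} -- Let $\Pi$ be a spectral projection of $h$ on a bounded set of energies. Since $p^2\le h+C$, we have $\|p\Pi\|\le C$. The Feynman-Kac formula gives $e^{-th}(x,x)\le Ct^{-3/2}$ for $t\le4$, so $\|\Pi\delta_x\|\le C$. For normalized $\psi$, both $\Pi\psi$ and $\nabla^2\Pi\psi=(V-1-h)\Pi\psi$ are then bounded pointwise. By interior elliptic estimates, the map $x\mapsto\Pi\delta_x$ has a bounded gradient that is H\"older continuous with exponent $1/2$, uniformly in $\Lambda$ and $L$. The same holds for the density $\rho(x)=\|\Pi_F\delta_x\|^2$.

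The force $F_j=\partial_jV=i[p_j,h]$ is a measure of total variation at most $CA$. In the eigenbasis of $h$,
\begin{equation}
(F_j)_{kq}=-i(E_k-E_q)(p_j)_{kq}.
\label{eq:force}
\end{equation}
Define $\nu_\Lambda=A^{-1}\sum_{j,k,q}|(F_j)_{kq}|^2\delta_{(E_k,E_q)}$, and construct $\tilde\sigma_\Lambda$ and $\sigma_\Lambda$ from it as above. We claim that
\begin{equation}
\tilde\sigma_\Lambda\to\tilde\sigma\quad\text{weakly, including the total mass.}
\label{eq:weak}
\end{equation}

The Laplace transform of $\nu_\Lambda$ is
\[
\frac1A\iint\nabla V(dx)\cdot\nabla V(dx')\,e^{-th}(x,x')\,e^{-t'h}(x',x).
\]
Seen from a point of the sphere $|x|=\Lambda$, the potential converges almost everywhere to $w(z)$. By the Feynman-Kac formula, the heat kernels converge to those of the flat edge. They obey a uniform Gaussian bound, which also removes the periodic images. The transform thus converges to that of $\nu$, because integration along the edge gives $1/4\pi(t+t')$. The continuity theorem for Laplace transforms yields $\nu_\Lambda\to\nu$ vaguely. By Eq.~\eqref{eq:nu}, $\nu$ gives no weight to lines of constant $E$ or $E'$. It remains to exclude a loss of mass at the corner $E=E'=0$ and at $E=\infty$.

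For the corner, let $\Pi_+$ and $\Pi_-$ project on $(0,\eta]$ and $[-\eta,0]$. By Eq.~\eqref{eq:force}, the mass of $\tilde\sigma_\Lambda$ in this square is
\[
\frac1A\sum_j\big|\Tr(\Pi_+F_j\Pi_-)^\dagger\,\Pi_+p_j\Pi_-\big|
\le\frac CA\sum_j\|\Pi_+F_j\Pi_-\|_1
\le\frac CA\int|\nabla V|(dx)\,(\Pi_++\Pi_-)(x,x),
\]
where $\|\cdot\|_1$ is the trace norm. By the same heat-kernel argument, the right side converges to its flat-edge value. That value tends to zero with $\eta$, since the flat-edge local spectral measure is a convolution with the constant two-dimensional density of states.

For the tail, write $F_j=\iota^\dagger n_j\iota$, where $\iota$ is restriction to $L^2(|\nabla V|)$ and $|n_j|\le1$. The one-dimensional Sobolev inequality along the radii gives $\|\iota\psi\|^2\le C(T^{-1/2}\|\nabla\psi\|^2+T^{1/2}\|\psi\|^2)$ for $T\ge1$. Hence $\|\iota(h+T)^{-1/2}\|^2\le CT^{-1/2}$ for large $T$. Also $\|\iota\Pi_F\|_\HS^2=\int\rho\,|\nabla V|\le CA$. The mass at $E>T$ is therefore at most
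\[
\frac2A\sum_j\|(h+T)^{-1/2}F_j\Pi_F\|_\HS^2\le CT^{-1/2}.
\]
This proves Eq.~\eqref{eq:weak} and the finiteness of $|\sigma|$.

We also need the cost of moving the impurity through the frozen sea. The function $R\mapsto\Tr\Pi_FW_R$ has Hessian $-\int\partial_jV(dx)\,\partial_i\rho(x+R)$. By cubic symmetry, its gradient vanishes at $R=0$ and its Hessian there is a multiple of the identity. Equation~\eqref{eq:force} gives the sum rule
\[
-\int\partial_jV\,\partial_j\rho=2\sum_{E_q\le0<E_k}(E_k-E_q)|(p_j)_{kq}|^2=\tfrac23A|\sigma_\Lambda| ,
\]
because the terms with two occupied levels cancel. The H\"older continuity of $\nabla\rho$ then implies
\begin{equation}
\Tr\Pi_FW_R=\tfrac13A|\sigma_\Lambda|R^2+O(A|R|^{5/2}).
\label{eq:spring}
\end{equation}

\textit{Collective pair operators} -- Fix a small $\eta>0$; from here on constants may depend on it. Divide the particle energies $(\eta,1/\eta]$ into windows $I$, and the hole energies below $-\eta$ into windows $J$, each of length at most $\eta^2$. We call $n=I\times J$ a cell and keep the finitely many cells with $\tilde\sigma(n)>0$. Set
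\[
\epsilon_I=\inf_I|E|,\qquad\epsilon_J=\inf_J|E|,\qquad\omega_n=\epsilon_I+\epsilon_J .
\]
Pair energies in the cell lie between $\omega_n$ and $(1+\eta)\omega_n$. For each mode $a=(n,j)$, with $j=1,2,3$, define
\begin{equation}
g_a=g_n=\|\Pi_Ip_j\Pi_J\|_\HS,\qquad B_a=\frac{\Pi_Ip_j\Pi_J}{g_a},\qquad b_a^\dagger=\hat B_a=\sum_{kq}(B_a)_{kq}\,c_k^\dagger c_q .
\end{equation}
We write $\omega_a=\omega_n$. Cubic symmetry makes $g_n$ independent of $j$ and makes the $B_a$ orthonormal in the Hilbert-Schmidt product. By Eq.~\eqref{eq:weak}, $g_n/\sqrt A$ has a limit $\bar g_n>0$. Consequently
\begin{equation}
\|B_a\|\le CA^{-1/2}.
\label{eq:small}
\end{equation}
This is the small parameter: each mode is shared by many fermions.

The $b_a$ commute with one another. For any two particle-hole matrices $B$ and $B'$, the commutator $[\hat B^\dagger,\hat B']$ differs from $\Tr B^\dagger B'$ by a one-body operator of norm at most $\|B\|\|B'\|$ per particle or hole.

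\textit{Upper bound} -- First take the product state $\varphi(R/\delta)|0\rangle$, with $\varphi\in C_c^\infty$ and $\delta=(\alpha/A)^{1/4}\to0$. Using Eq.~\eqref{eq:spring} and letting $\varphi$ approach the optimal Gaussian, we get
\begin{equation}
\Delta E\le\tfrac32\sqrt{s|\sigma|}+o(\sqrt s).
\label{eq:pekar}
\end{equation}
This is the required upper bound when $s\to\infty$, and it proves Eq.~\eqref{eq:main} when $s\to0$. Passing to subsequences, we may now assume that $s$ has a finite positive limit, which we again call $s$.

Put $R=\xi/\sqrt A$ and take a finite sum $\sum_i\varphi_i(\xi)\Theta_i$. Here $\varphi_i\in C_c^\infty$, and each $\Theta_i$ is a fixed monomial in the $b_a^\dagger$ applied to $|0\rangle$. Commuting annihilators to the right and using Eq.~\eqref{eq:small}, we see that the overlaps of the $\Theta_i$ converge to those of canonical bosons $\beta_a$.

The same argument applies to $K$. The commutator $[K,b_a^\dagger]$ is the pair operator with matrix $[h,B_a]$, which has bounded Hilbert-Schmidt norm and operator norm $O(A^{-1/2})$. Moreover, $\Tr B_{a'}^\dagger[h,B_a]\to\delta_{aa'}\bar\omega_n$, where $\bar\omega_n\in[\omega_n,(1+\eta)\omega_n]$ and $3\bar\omega_n\bar g_n^2=\tilde\sigma(n)$.

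Next, normal order $\hat W_R$ with respect to $|0\rangle$. The constant is given by Eq.~\eqref{eq:spring}. Between the $\Theta_i$, the remaining terms involve only $\Pi W_R\Pi$, where $\Pi$ projects on all the windows. Since $V(\cdot-R)=e^{-iR\cdot p}Ve^{iR\cdot p}$, we have $\|\Pi W_R\Pi\|\le C|R|\to0$. The terms that scatter a particle or a hole thus drop out, and the pair terms act through their contractions with the $b_a$. The function $B_a^\dagger(x,x)$ is Lipschitz with constant $CA^{-1/2}$, so by Eq.~\eqref{eq:force} these contractions are
\[
\Tr B_a^\dagger W_R=-\sum_iR_i\Tr B_a^\dagger F_i+O(\sqrt A\,R^2)\;\longrightarrow\;i\bar\omega_n\bar g_n\xi_j .
\]
The trial energy therefore converges to the expectation value of
\begin{equation}
H_B=\sum_{j=1}^3\Big[\frac{3s}4p_{\xi_j}^2+\frac r3\xi_j^2+\sum_n\bar\omega_n(\beta_{nj}+i\bar g_n\xi_j)^\dagger(\beta_{nj}+i\bar g_n\xi_j)\Big],\qquad r=|\sigma|-\sum_n\tilde\sigma(n)\ge0 .
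\end{equation}
Such trial states form a form core for $H_B$.

For nonnegative matrices $D$ and $D_0$,
\begin{equation}
\tfrac12\Tr\big(\sqrt D-\sqrt{D_0}\big)=\frac1{2\pi}\int_0^\infty dt\,\ln\frac{\det(D+t^2)}{\det(D_0+t^2)} .
\label{eq:det}
\end{equation}
Let $D$ be the dynamical matrix of $H_B$ for one direction, and let $D_0={\rm diag}(0,\bar\omega_n^2)$. Eliminating the oscillators, the ratio of determinants is $1+sr/t^2+s\sum_n\tilde\sigma(n)/(\bar\omega_n^2+t^2)$. Hence
\[
\inf\operatorname{spec}H_B=\Phi\Big[s\Big(r\delta_0+\sum_n\tilde\sigma(n)\delta_{\bar\omega_n}\Big)\Big].
\]
As $\eta\to0$, the measure in parentheses converges weakly to $\sigma$. This gives $\limsup\Delta E\le\Phi[s\sigma]$.

\textit{Lower bound} -- We may assume $s\ge s_0>0$, and we put $\zeta=\sqrt s/A\to0$. Choose a ground state of definite fermion number and total momentum. The Lee-Low-Pines transformation \cite{llp} turns it into an eigenvector $\Psi$ with
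\begin{equation}
(K+\alpha P^2)\Psi=\Delta E\,\Psi,\qquad P=\hat p-P_{\rm tot},
\end{equation}
where $P_{\rm tot}$ is a constant vector. Brackets denote averages in $\Psi$. By Eq.~\eqref{eq:pekar}, $\av K$ and $\alpha\av{P^2}$ are at most $\Delta E\le C\sqrt s$. Let $N_I$ count the particles in $I$, let $N_J$ count the holes in $J$, and let $N$ be the sum over all windows. Then $N\le K/\eta$. The argument has four steps.

(i) \emph{The static energy dominates the energy of the modes:}
\begin{equation}
Q\equiv\sum_a\omega_ab_a^\dagger b_a\le K+\frac CA\,NK .
\label{eq:kin}
\end{equation}
Fix $I$ and sum only over the modes with particle window $I$. Write $b_a^\dagger=\sum_{k\in I}c_k^\dagger d_{ak}^\dagger$, where $d_{ak}^\dagger=\sum_q(B_a)_{kq}c_q$ creates a hole. Orthonormality of the $B_a$ gives $\sum_k\{d_{ak},d_{a'k}^\dagger\}=\delta_{aa'}$. Let $\psi$ be an eigenvector of $N$, and put $\chi_a=b_a\psi$ and $Z=\sum_a\|\chi_a\|^2$. Then
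\[
Z=\sum_k\Big\langle\sum_ad_{ak}^\dagger\chi_a,\,c_k\psi\Big\rangle\le\|N_I^{1/2}\psi\|\,\Big(\sum_k\Big\|\sum_ad_{ak}^\dagger\chi_a\Big\|^2\Big)^{1/2}.
\]
The last sum satisfies
\[
\sum_k\Big\|\sum_ad_{ak}^\dagger\chi_a\Big\|^2=Z-\sum_{k,a,a'}\langle d_{a'k}\chi_a,d_{ak}\chi_{a'}\rangle\le Z+\sum_{k,a,a'}\|d_{a'k}\chi_a\|^2\le Z\Big(1+\frac{CN}A\Big),
\]
because $\sum_kd_{a'k}^\dagger d_{a'k}\le\|B_{a'}\|^2N$. Since $N$ commutes with $N_I$ and with $b_a^\dagger b_a$, it follows that $\sum_{a\in I}b_a^\dagger b_a\le(1+CN/A)N_I$. Exchanging particles and holes gives the same bound for each $J$. We multiply these bounds by $\epsilon_I$ and $\epsilon_J$ and add them. Equation~\eqref{eq:kin} follows from $\sum_I\epsilon_IN_I+\sum_J\epsilon_JN_J\le K$.

(ii) \emph{The error in Eq.~\eqref{eq:kin} is small in the ground state.} Let $\phi(E)=e^{-E}-e^{-2E}$, which has the sign of $E$, and let $G=\widehat{\phi(h)}-\Tr\Pi_F\phi(h)$. This operator counts particles and holes with weight $|\phi(E)|$. It commutes with $K$ and $N$, and it satisfies $N\le CG$ and $G\le CK$. Duhamel's formula and the heat-kernel bound give, for $t=1,2$,
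\[
\|[p_j,e^{-th}]\|_1\le\int_0^tdt'\int|\nabla V|(dx)\,\|e^{-t'h}\delta_x\|\,\|e^{-(t-t')h}\delta_x\|\le CA\int_0^t\frac{dt'}{[t'(t-t')]^{3/4}}\le CA .
\]
For fermions $\|\hat X\|\le\|X\|_1$, so $\|[P_j,G]\|\le CA$. Taking the scalar product of the eigenvalue equation with $G\Psi$ gives
\[
\av{GK}+\alpha\sum_j\Big(\av{P_jGP_j}+\operatorname{Re}\langle[P_j,G]\Psi,P_j\Psi\rangle\Big)=\Delta E\av G .
\]
Since $G\ge0$, we obtain $\av{GK}\le C\Delta E^2+CA\sqrt{\alpha\Delta E}$. Therefore
\begin{equation}
\av{NK}/A\le C\sqrt s\,\zeta^{1/2}.
\label{eq:second}
\end{equation}

(iii) \emph{The commutators are close to their static values.} Let $\Gamma$ be the one-body density matrix of $\Psi$. The inequality $\Gamma^2\le\Gamma$ implies the standard bound (see, e.g., Ref.~\cite{flls})
\[
(\Gamma-\Pi_F)^2\le(1-\Pi_F)\Gamma(1-\Pi_F)+\Pi_F(1-\Gamma)\Pi_F .
\]
For the projection $\Pi$ on any window, it gives
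\begin{equation}
\|\Pi(\Gamma-\Pi_F)\|_\HS^2\le\av N\le\av K/\eta .
\label{eq:dm}
\end{equation}
Thus $|\Tr X(\Gamma-\Pi_F)|\le Cs^{1/4}\|X\|_\HS$ whenever $X$ carries a window projection on either side. The commutators $[b_a,b_{a'}^\dagger]$ and $[b_a,P_i]$ are the second quantizations of $[B_a^\dagger,B_{a'}]$ and $[B_a^\dagger,p_i]$. Each term in these carries such a projection, and their Hilbert-Schmidt norms are $O(A^{-1/2})$ and $O(1)$, respectively. For $a=(n,j)$ we conclude that
\begin{equation}
\av{[b_a,b_{a'}^\dagger]}=\delta_{aa'}+O(\zeta^{1/2}),\qquad\av{[b_a,P_i]}=g_n\delta_{ij}+O(s^{1/4}).
\label{eq:comm}
\end{equation}
No information about the occupation of levels near the Fermi energy has been used.

(iv) \emph{An uncertainty relation completes the proof.} Let $X_\mu$ run over the Hermitian operators $\sqrt{\omega_a/2}\,(b_a+b_a^\dagger)$ and $\sqrt{2\alpha}\,P_i$. Let $Y_a=-i\sqrt{\omega_a/2}\,(b_a-b_a^\dagger)$. Then
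\[
Q+\alpha P^2=\tfrac12\sum_\mu X_\mu^2+\tfrac12\sum_aY_a^2-\tfrac12\sum_a\omega_a[b_a,b_a^\dagger].
\]
Write the real rectangular matrix $\mathsf M_{\mu a}=-i\av{[X_\mu,Y_a]}$ as $\mathsf O|\mathsf M|$ with $\mathsf O^T\mathsf O=1$, and put $X'_a=\sum_\mu\mathsf O_{\mu a}X_\mu$. We have $\sum_a\av{X_a'^2}\le\sum_\mu\av{X_\mu^2}$. Also, $\|(X_a'+iY_a)\Psi\|^2\ge0$ gives $\av{X_a'^2+Y_a^2}\ge|\mathsf M|_{aa}$. Summing over $a$, we obtain a variant of Robertson's inequality \cite{robertson},
\[
\sum_\mu\av{X_\mu^2}+\sum_a\av{Y_a^2}\ge\Tr|\mathsf M| .
\]

By Eq.~\eqref{eq:comm}, $\mathsf M=\mathsf M_0+O(\sqrt s\,\zeta^{1/2})$. The matrix $\mathsf M_0$ has entries $\omega_a\delta_{a'a}$ in the oscillator rows and $2\sqrt{\alpha\omega_n}\,g_n\delta_{ij}$ in the row of $P_i$. For each direction,
\[
(\mathsf M_0^T\mathsf M_0)_{nn'}=\omega_n^2\delta_{nn'}+4\alpha\sqrt{\omega_n\omega_{n'}}\,g_ng_{n'} .
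\]
The size of the matrix is fixed and the trace norm is Lipschitz. Combining Eqs.~\eqref{eq:det}, \eqref{eq:kin} and \eqref{eq:second}, we find
\begin{equation}
\Delta E\ge\Phi\Big[s\sum_n\frac{3\omega_ng_n^2}A\,\delta_{\omega_n}\Big]-C\sqrt s\,\zeta^{1/2}.
\end{equation}
The measure multiplying $s$ converges weakly to $\sigma$ when first $\Lambda\to\infty$ and then $\eta\to0$. The joint continuity of $\Phi[s\tau]/\sqrt s$ gives $\Delta E\ge\Phi[s\sigma]-o(\sqrt s)$. This completes the proof of Eq.~\eqref{eq:main}.

\textit{Theory for a smooth potential, $k_Fr_0\gg1$} -- Now let $V(x)=v(x/\Lambda)$, where $v\ne0$ is a fixed radial $C^3$ function supported in the unit ball. Our second result, in physical units, is the following. \emph{If $k_Fr_0\to\infty$ and $(k_Fr_0)^{-5}\ll M/m\ll(k_Fr_0)^3$, then}
\begin{equation}
\boxed{\;\Delta E=\frac32\hbar\sqrt{\frac\kappa M}\,\big(1+o(1)\big),\qquad
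\kappa=\frac m{6\pi^2\hbar^3}\int d^3x\,\sqrt{2m(E_F-V)_+}\;|\nabla V|^2 .\;}
\label{eq:smooth}
\end{equation}
In our units, $\kappa$ is a positive constant times $\Lambda$. Put $\delta=(\alpha/\kappa)^{1/4}$ and $\omega_0=\kappa\delta^2=\sqrt{\alpha\kappa}$. The hypothesis says that $\Lambda^{-1}\ll\delta\ll\Lambda$, and the claim is $\Delta E/\omega_0\to3/\sqrt2$.

Let $\lambda$ be a continuous function supported in the ball of radius 2, and let $\lambda_\Lambda(x)=\lambda(x/\Lambda)$. The heat-kernel argument used above gives the local Weyl law: the ground-state density of $h+t\lambda_\Lambda$ at $x=\Lambda y$ converges boundedly to $(1-v(y)-t\lambda(y))_+^{3/2}/6\pi^2$. Call this limit $\rho_{\rm TF}$ at $t=0$. Integrating over the coupling,
\[
\inf\operatorname{spec}(K+t\hat\lambda_\Lambda)=\Lambda^3\Big(t\int\lambda\rho_{\rm TF}+O(t^2)+o(1)\Big).
\]
Taking $t$ small and of either sign, we get for each $\epsilon>0$ and all large $\Lambda$
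\begin{equation}
\pm\Big(\hat\lambda_\Lambda-\Lambda^3\int\lambda\rho_{\rm TF}\Big)\le\epsilon\Lambda^3+C_\epsilon K .
\label{eq:weyl}
\end{equation}
In particular, the number of fermions within distance $3\Lambda/2$ of the origin is at most $C(\Lambda^3+K)$.

Fix a large number $b$ and put $\ell=b\delta$. Expand $W_z$ to second order in $z$, and apply Eq.~\eqref{eq:weyl} to $\lambda=\partial_i\partial_jv$. An integration by parts gives $\Lambda\int\rho_{\rm TF}\,\partial_i\partial_jv=\kappa\delta_{ij}$. The remainder is bounded by $z^2(\epsilon\Lambda+C_\epsilon\Lambda^{-2}K)+C|z|^3(1+\Lambda^{-3}K)$. Letting $\epsilon\to0$ slowly, we find a sequence $\theta\to0$ such that
\begin{equation}
\pm\Big(\hat W_z+z\cdot\hat F-\tfrac12\kappa z^2\Big)\le\theta(\omega_0+K),\qquad|z|\le2\ell .
\label{eq:taylor}
\end{equation}
The product state $\varphi(R)|0\rangle$, with $\varphi$ even and supported in $|R|\le\ell$, now gives the upper bound in Eq.~\eqref{eq:smooth} as $b\to\infty$.

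For the lower bound, note that translation invariance gives the exact inequality $K+\hat W_z\ge0$. With Eq.~\eqref{eq:taylor}, this becomes $(1+\theta)K\ge z\cdot\hat F-\kappa z^2/2-\theta\omega_0$. Multiplying by $(1-2\theta)/(1+\theta)$ and rescaling $z$ by the same factor, we obtain
\begin{equation}
(1-2\theta)K\ge z\cdot\hat F-\tfrac12\kappa z^2-o(\omega_0),\qquad|z|\le\ell .
\label{eq:bo}
\end{equation}

We now use the IMS localization formula twice. First we localize the impurity in a ball of radius $\ell$, at a cost $C\alpha/\ell^2=C\omega_0/b^2$. By translation invariance the ball may be centered at the origin. On such states, Eq.~\eqref{eq:taylor} gives
\[
\mathcal H-\Tr h\Pi_F\ge\alpha p_R^2+(1-\theta)K-R\cdot\hat F+\tfrac12\kappa R^2-o(\omega_0).
\]
Second, we localize the total force. Its components are commuting functions of the fermion positions. Put $\chi_y=\chi(\hat F-y)$ for $y\in\mathbb R^3$, where $\chi$ is smooth, supported in the unit ball, and $\int\chi^2=1$. The localization error is at most
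\[
C\sum_i|\nabla\nabla V(x_i)|^2\le C\Lambda^{-4}(\Lambda^3+K)\le\theta(\omega_0+K),
\]
after enlarging $\theta$, because $\omega_0\gg\Lambda^{-1}$. Hence $(1-\theta)K\ge(1-2\theta)\int dy\,\chi_yK\chi_y-o(\omega_0)$.

In the piece labeled by $y$, apply Eq.~\eqref{eq:bo} with $z$ the minimizer of $q(R)=\kappa R^2/2-R\cdot y$ over $|R|\le\ell$. Replacing $\hat F$ by $y$ costs at most $2\ell=o(\omega_0)$. By convexity, $q(R)-q(z)\ge\kappa(R-z)^2/2$ in the ball. Each piece therefore has energy at least
\[
\inf\operatorname{spec}\Big(\alpha p_R^2+\tfrac12\kappa(R-z)^2\Big)-o(\omega_0)=\frac3{\sqrt2}\,\omega_0-o(\omega_0).
\]
Letting $b\to\infty$ proves Eq.~\eqref{eq:smooth}. The upper bound used a product state of the kind underlying Ref.~\cite{mj}. The lower bound shows that no correlated state does better at leading order.

\textit{Comparison with mean-field theories} -- Return to a sharp edge with $\sigma\neq0$, and fix one cell. Consider any Slater determinant in the Lee-Low-Pines frame, with projection $\Gamma$. Its recoil energy is at least $\av K+\alpha{\rm Var}(\hat p)$, where ${\rm Var}(\hat p)=\frac12\sum_j\|[p_j,\Gamma]\|_\HS^2$. Since $\Pi_I[p_1,\Pi_F]\Pi_J=\Pi_Ip_1\Pi_J$, Eq.~\eqref{eq:dm} gives $\|[p_1,\Gamma]\|_\HS\ge g_n-C\av K^{1/2}$. Either $\av K$ or ${\rm Var}(\hat p)$ is thus at least of order $A$.

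The quadratic mass-gap Hamiltonian \cite{massgap} replaces $\alpha P^2$ by $\alpha\sum_{\bf k}{\bf k}^2|\hat n_{\bf k}-n^0_{\bf k}|$, where $n^0$ is the free Fermi distribution. Its ground state is a determinant. Let $\Pi_0$ project on the free Fermi sea, which commutes with $p$. Then
\[
{\rm Var}(\hat p)\le2\sum_j\|p_j(\Gamma-\Pi_0)\|_\HS^2=2\sum_{\bf k}{\bf k}^2|n_{\bf k}-n^0_{\bf k}| ,
\]
so the same alternative applies. In both theories, for some $c>0$ and all large $\Lambda$,
\begin{equation}
\Delta E_{\rm MF}\ge c\,(k_Fr_0)^2\min(1,m/M)\,E_F .
\end{equation}
For $m\le M\ll m(k_Fr_0)^2$, this exceeds the true recoil energy by a factor at least of order $k_Fr_0\sqrt{m/M}$, which diverges. The success of the mass-gap theory for heavy impurities with contact interactions \cite{pdet} therefore does not carry over to this regime.

\textit{Application to Rydberg polarons} -- A Rydberg atom is an impurity whose range can be tuned beyond the Fermi wavelength \cite{sous,source}. Our two classes of potentials are idealizations of it: a shell for the outer lobe of the electron density, and a slowly varying profile for its envelope. For both, the results say when the static approximation can be trusted for the ground state. The static energy is of order $(k_Fr_0)^3E_F$ for a well and at most of order $(k_Fr_0)^2E_F$ for a shell. The recoil energy is only of order $k_Fr_0E_F$ or less, even at equal masses. On the scale of $E_F$, however, the recoil of a sharp-edged impurity is negligible only if $M/m\gg(k_Fr_0)^2$. A large mass ratio alone is not enough.

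The kinetic energy of the impurity also follows. The function $\Delta E$ is concave in $\alpha$, and $\av{p_R^2}$ lies between its one-sided derivatives. Applying Eq.~\eqref{eq:main} at $(1\pm\epsilon)\alpha$ and then letting $\epsilon\to0$ gives $\av{p_R^2}/2M=s\,\partial_s\Phi[s\sigma]+o(1+\sqrt s)$. In the regimes of Eqs.~\eqref{eq:wellresult} and \eqref{eq:smooth}, the same argument shows that the kinetic energy is asymptotically half of $\Delta E$.

\textit{Summary and outlook} -- We have extended the large-range theory of the Fermi polaron from a static impurity to a mobile one, with equal masses included. Equations~\eqref{eq:main} and \eqref{eq:smooth} give the leading correction to Fumi's theorem for sharp and smooth potentials, and Eqs.~\eqref{eq:well} and \eqref{eq:wellresult} provide a benchmark for the square well. The proofs keep the potential fixed in units of $E_F$ and give no rate of convergence. For a sharp edge with $M/m\gg(k_Fr_0)^2$, they show only that $\Delta E=o(E_F)$. Natural next steps are the crossover for smooth potentials at $M/m\sim(k_Fr_0)^3$, and wells whose depth stays fixed as the density grows.

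\begin{thebibliography}{99}
\bibitem{review} P. Massignan \emph{et al.}, Polarons in atomic gases and two-dimensional semiconductors, arXiv:2501.09618.
\bibitem{chevy} F. Chevy, Phys. Rev. A \textbf{74}, 063628 (2006).
\bibitem{pdet} E. Ramos Rodr\'iguez, G. Orso, and K. Van Houcke, From mobile to static: capturing the onset of the orthogonality catastrophe in the mass-imbalanced Fermi polaron, arXiv:2612.34543.
\bibitem{sous} J. Sous, H. R. Sadeghpour, T. C. Killian, E. Demler, and R. Schmidt, Phys. Rev. Research \textbf{2}, 023021 (2020).
\bibitem{fumi} F. G. Fumi, Philos. Mag. \textbf{46}, 1007 (1955).
\bibitem{source} N. Yegovtsev, Fermi polarons with the finite-range fermion-impurity interactions, arXiv:2508.19491.
\bibitem{dipolar} E. Dizer, X. Chen, R. Schmidt, and A. Christianen, Static dipolar impurity in a Fermi gas, arXiv:2610.40460.
\bibitem{kain} B. Kain and H. Y. Ling, Hartree-Fock treatment of Fermi polarons using the Lee-Low-Pine transformation, arXiv:1709.07408.
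\bibitem{massgap} X. Chen, E. Dizer, E. Ramos Rodr\'iguez, and R. Schmidt, Mass-gap description of heavy impurities in Fermi gases, arXiv:2507.15957.
\bibitem{mj} K. My\'sliwy and K. Jachymski, The long-range interacting Fermi polaron, arXiv:2310.04351.
\bibitem{linden} U. Linden and D. Mitrouskas, High density limit of the Fermi polaron with infinite mass, arXiv:1807.06365.
\bibitem{moser} T. Moser and R. Seiringer, Energy contribution of a point interacting impurity in a Fermi gas, arXiv:1807.00739.
\bibitem{cl} A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) \textbf{149}, 374 (1983).
\bibitem{guinea} F. Guinea, Phys. Rev. Lett. \textbf{53}, 1268 (1984).
\bibitem{hedegard} P. Hedeg{\aa}rd and A. O. Caldeira, Phys. Scr. \textbf{35}, 609 (1987).
\bibitem{rosch} A. Rosch and T. Kopp, Phys. Rev. Lett. \textbf{80}, 4705 (1998).
\bibitem{ford} G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. Lett. \textbf{55}, 2273 (1985).
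\bibitem{bnpss} N. Benedikter, P. T. Nam, M. Porta, B. Schlein, and R. Seiringer, Commun. Math. Phys. \textbf{374}, 2097 (2020).
\bibitem{chn} M. R. Christiansen, C. Hainzl, and P. T. Nam, Forum Math. Pi \textbf{11}, e32 (2023).
\bibitem{hoang} D. V. Hoang and P. Pickl, Effective polaron dynamics of an impurity particle interacting with a Fermi gas, arXiv:2406.08028.
\bibitem{liebthomas} E. H. Lieb and L. E. Thomas, Commun. Math. Phys. \textbf{183}, 511 (1997).
\bibitem{llp} T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. \textbf{90}, 297 (1953).
\bibitem{flls} R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Phys. Rev. Lett. \textbf{106}, 150402 (2011).
\bibitem{robertson} H. P. Robertson, Phys. Rev. \textbf{46}, 794 (1934).
\end{thebibliography}

\end{document}
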